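# Classifying Analytic Stress-Tensor Flows via Weyl Groups: Nonlinear Electrodynamics beyond φ-Parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For one gauge field in four dimensions, a self-dual theory generated by an irrelevant $T\bar T$-like flow is analytic in the field strength exactly when it has φ-parity, or equivalently when its flow operator contains only integer powers of the two stress-tensor scalars. We solve this classification problem for any number $n$ of gauge fields in every dimension $D=4k$, including Yang–Mills seeds. We obtain a necessary and sufficient condition on the operator, valid to all orders, and show that it implies convergence of the weak-field expansion. φ-parity is replaced by a Weyl group: $\mathbb Z_2$ or $B_2$ for one or two vector fields, and $S_D$ in every other case. Beyond one vector field, neither φ-parity nor integer powers guarantee analyticity. For rational operators we find the exact selection rule that does. In four dimensions the construction gives every analytic $U(n)$ self-dual deformation of Maxwell theory. We also prove a sharp bound on the domain of convergence for one vector field, attained only by Born–Infeld theory.

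## 1 Introduction

Born–Infeld theory [1] is the prototype of a nonlinear electrodynamics whose field equations are invariant under electric–magnetic rotations [2,3]. For one vector field, write the two invariants as $S=-\frac14F_{\mu\nu}F^{\mu\nu}=V-U$ and $P^2=4UV$. Self-duality is then the equation

$$\mathcal L_U\mathcal L_V=-1. \tag{1.1}$$

A typical solution contains $U+V=\sqrt{S^2+P^2}$ and is not a power series in $F_{\mu\nu}$. Russo and Townsend [4] represented the solutions by an auxiliary field,

$$\mathcal L=e^{\varphi}V-e^{-\varphi}U-W(\varphi), \tag{1.2}$$

and showed that the square root disappears exactly when $W$ is even. This symmetry is φ-parity.

Self-dual theories also arise from four-dimensional analogues [6,7] of the $T\bar T$ deformation [5]. Babaei-Aghbolagh, Babaei Velni, He and Pezhman [8] connected the two descriptions. They considered the flows

$$\partial_\lambda\mathcal L=\sum_{m\ge0}C_m\,X^{1-m/2}\,Y^{m/2},\qquad X=\operatorname{tr}T^2,\quad Y=(\operatorname{tr}T)^2, \tag{1.3}$$

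and found, through order $\lambda^6$, that analytic theories are those without half-integer powers. An all-orders version was then given in [9], using the exact flows of [10].

In those results the traceless stress tensor has a single invariant, so the problem reduces to the evenness of a function of one variable. With several gauge fields, or in higher dimensions, the higher traces are independent and that reduction is unavailable.

We treat $n$ field strengths of degree $2k$ in $D=4k$ dimensions. Let $\hat T$ be the traceless part of $T$, and put $\theta=-\operatorname{tr}T/D$ and $I_j=\operatorname{tr}\hat T^j$. For an operator $\mathcal O(I,\theta)$ of degree two in $T$ that is regular at $\theta=0$, we prove the following.

- **Criterion (Theorem 1).** The flow from the free theory is analytic if and only if $\partial_\theta^{m}\big(\mathcal O^{m+1}\big)\big|_{\theta=0}$ is a polynomial in the $I_j$ for every $m\ge0$.
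- **Symmetry (Theorem 2).** In terms of an auxiliary potential, analyticity is invariance under a Weyl group, which we determine for all $(D,n)$.
- **Selection rule (Theorem 3).** A rational operator with $\mathcal O(I,0)\not\equiv0$ gives an analytic theory if and only if its expansion in $\theta$ consists of terms
$$\theta^m I_2^{\,a}\prod_{j\ge3}I_j^{\,b_j},\qquad a\in\mathbb Z,\quad b_j\in\mathbb Z_{\ge0},\quad \sum_{j\ge3} j\,b_j\le m. \tag{1.4}$$
- **Completeness (Theorem 4).** In $D=4$, analytic $U(n)$ self-dual theories correspond bijectively to convergent series in $\min(n,3)$ invariants, and all of them obey stress-tensor flows.

The classification of [8,9] is the case $(D,n)=(4,1)$. Throughout, the seed is the free theory, since a ModMax seed is already non-analytic at leading order.

Section 2 sets up the formalism and solves the flow. Section 3 studies closed-form models, including the extremal property of Born–Infeld theory. Section 4 proves the general theorems, and Section 5 concludes. The invariant theory is in the Appendix.

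## 2 Self-dual nonlinear electrodynamics formalism

### 2.1 The stress tensor and its invariants

Let $F=(F^1,\dots,F^n)$ be $2k$-forms in Minkowski space of mostly plus signature. The seed is $\mathcal L_0=-\frac12\langle F,F\rangle$, where the usual product of forms is summed over the $n$ fields.

A $D\times D$ matrix $h$ acts on forms as a derivation, $h\cdot F$, and $e^h\cdot F$ is the corresponding group action. The stress tensor $T=(T_\mu{}^\nu)$ of a Lorentz-invariant $\mathcal L(F)$ is given by

$$\operatorname{tr}(hT)=\mathcal L\operatorname{tr}h-d\mathcal L_F(h\cdot F). \tag{2.1}$$

Hence

$$\theta=\tfrac12\,d\mathcal L_F(F)-\mathcal L,\qquad X=I_2+D\theta^2,\qquad Y=D^2\theta^2. \tag{2.2}$$

The stress tensor of the seed is traceless and quadratic in $F$. We call it $t(F)$.

Define $G^i$ by $d\mathcal L_F(\delta F)\,\mathrm{vol}=\sum_iG^i\wedge\delta F^i$. The conditions for $U(n)$ self-duality are [2,14]

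$$G^i\wedge G^j+F^i\wedge F^j=0,\qquad G^i\wedge F^j-G^j\wedge F^i=0. \tag{2.3}$$

The seed satisfies them with $G=-{*F}$. Its duality group acts linearly, by $\delta F=AF-B\,{*F}$, with $A$ an antisymmetric and $B$ a symmetric $n\times n$ matrix.

In $D=4$ we parametrize traceless diagonal matrices as

$$x=\operatorname{diag}(x_1+x_2+x_3,\ x_1-x_2-x_3,\ -x_1+x_2-x_3,\ -x_1-x_2+x_3).$$

Their traces are

$$I_2=4\sum_a x_a^2,\qquad I_3=24\,x_1x_2x_3,\qquad 4I_4-I_2^2=64\sum_{a<b}x_a^2x_b^2. \tag{2.4}$$

To each $(D,n)$ we assign a space $\mathfrak a$ of traceless diagonal matrices, a group $\mathcal W$ acting on it, and a list of *basic invariants*.

| $(D,n)$ | $\mathfrak a$ | $\mathcal W$ | basic invariants |
|---|---|---|---|
| $(4,1)$ | $x_2=x_3=0$ | $\mathbb Z_2$: $x_1\to-x_1$ | $I_2$ |
| $(4,2)$ | $x_3=0$ | $B_2$: signed permutations of $x_1,x_2$ | $I_2,\ I_4$ |
| all others | all | $S_D$: permutations of the entries | $I_2,\dots,I_D$ |

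The basic invariants generate the $\mathcal W$-invariant polynomials on $\mathfrak a$. This follows from (2.4) in the first two rows and from Newton's identities in the third. From now on $I$ denotes the list of basic invariants. We give $I_j$ weight $j$ and $\theta$ weight one.

**Lemma 1.**

(a) The functions $I(t(F))$ are algebraically independent, and the other traces of $t(F)$ are polynomials in them. The spectrum of $t(F)$, suitably ordered, lies in the complexification of $\mathfrak a$.

(b) If a polynomial in $F$ equals a differentiable function of $I(t(F))$ on some open set, then it is a polynomial in $I(t(F))$.

(c) In $D=4$, every polynomial in $F$ that is invariant under the Lorentz group and the linear $U(n)$ is a polynomial in $I(t(F))$.

The proof is in the Appendix. Call a field $F_*$ *generic* if $F\mapsto I(t(F))$ is a submersion there and $I_2\neq0$. By (a), generic fields form a dense open set. We fix one and write $I_*=I(t(F_*))$.

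### 2.2 Auxiliary field formalism

Stress-tensor flows can be integrated by a field-dependent change of frame. This idea comes from the metric approach [11], which has also been applied to Yang–Mills theory [12]. We derive the version that we need.

Let $\mathcal S(I)$ be an analytic function. For an auxiliary field $f$ of the same type as $F$, put $t=t(f)$ and

$$h=\sum_j j\,\frac{\partial\mathcal S}{\partial I_j}\Big(t^{j-1}-\frac{\operatorname{tr}t^{j-1}}{D}\,\mathbb 1\Big),\qquad E=\operatorname{tr}(ht)-\mathcal S=\sum_j jI_j\frac{\partial \mathcal S}{\partial I_j}-\mathcal S. \tag{2.5}$$

The matrix $h$ is traceless, commutes with $t$, and satisfies $d\mathcal S=\operatorname{tr}(h\,dt)$. Define a Lorentz-invariant Lagrangian by

$$F=e^{h}\cdot f,\qquad \mathcal L(F)=\mathcal L_0(f)-E. \tag{2.6}$$

**Lemma 2.** Wherever $f\mapsto F$ is locally invertible, $\mathcal L$ is $U(n)$ self-dual and

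$$\hat T=t(f),\qquad \theta=E,\qquad \partial_\epsilon\mathcal L\big|_F=\partial_\epsilon\mathcal S\big|_I. \tag{2.7}$$

Here $\epsilon$ is any parameter on which $\mathcal S$ depends.

*Proof.* Vary $f$ and $\epsilon$. Then $e^{-h}\cdot\delta F=\delta f+\xi\cdot f$, where

$$\xi=\int_0^1e^{-sh}\,\delta h\,e^{sh}\,ds$$

is traceless. Since $[h,t]=0$, equation (2.1) gives $d\mathcal L_0(\xi\cdot f)=-\operatorname{tr}(\xi t)=-\operatorname{tr}(t\,\delta h)$. From (2.5), $\delta E=\operatorname{tr}(t\,\delta h)-\partial_\epsilon\mathcal S\,\delta\epsilon$. Therefore

$$\delta\mathcal L=(d\mathcal L_0)_f\big(e^{-h}\cdot\delta F\big)+\partial_\epsilon\mathcal S\,\delta\epsilon. \tag{2.8}$$

This proves the last identity in (2.7). Taking $\delta F=F$ gives $\theta=\mathcal L_0(f)-\mathcal L=E$. Taking $\delta F=b\cdot F$ with $b$ traceless gives $\operatorname{tr}(b\hat T)=\operatorname{tr}(e^{-h}be^ht)=\operatorname{tr}(bt)$.

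Finally, $\det e^h=1$, so $e^h$ preserves the wedge pairing. Equation (2.8) then says $G=e^h\cdot(-{*f})$, and (2.3) for $(F,G)$ follows from (2.3) for $(f,-{*f})$. ∎

For $(D,n)=(4,1)$, put $R=\frac12\sqrt{I_2}$ and $\varphi=d\mathcal S/dR$. Then $h=\varphi\,t/4R$ and $\mathcal L_0(f)=e^\varphi V-e^{-\varphi}U$. Thus (2.6) becomes (1.2) with $W=E$.

### 2.3 $T\bar T$-like deformations

We call $\mathcal O(I,\theta)$ *admissible* if it has weight two and is analytic near $(I_*,0)$ for some generic $F_*$. Roots and negative powers of the $I_j$ are allowed. The operators (1.3) are admissible when $\sqrt Y$ is read as $\pm D\theta$, with the sign fixed along the branch. Consider

$$\partial_\lambda\mathcal L=\mathcal O(I,\theta),\qquad \mathcal L\big|_{\lambda=0}=\mathcal L_0. \tag{2.9}$$

Each order in $\lambda$ is determined by the previous ones, so there is at most one power series solution near $F_*$.

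To find it, solve $E=\lambda\,\mathcal O(I,E)$ by the implicit function theorem. Lagrange inversion gives

$$E=\sum_{j\ge2}\lambda^{j-1}E_j(I),\qquad E_j=\frac1{(j-1)!}\,\partial_\theta^{\,j-2}\big(\mathcal O^{\,j-1}\big)\Big|_{\theta=0}, \tag{2.10}$$

where $E_j$ has weight $j$. Now set

$$\mathcal S=\sum_{j\ge2}\frac{\lambda^{j-1}}{j-1}\,E_j. \tag{2.11}$$

By Euler's identity, (2.5) returns the same $E$. By Lemma 2, $\partial_\lambda\mathcal L=E/\lambda=\mathcal O(I,\theta)$. So (2.6) solves (2.9).

Since $\hat T=t(f)$, the relations of Lemma 1(a) hold along the whole flow. Nothing is lost by writing operators in terms of basic invariants only.

More generally, we call $E=\sum_{j\ge2}\lambda^{j-1}E_j(I)$ an *equation of state* if $E_j$ has weight $j$ and the sum is analytic near $I=I_*$, $\lambda=0$. Through (2.11) it defines

$$\mathcal L=\mathcal L_0+\sum_{j\ge2}\lambda^{j-1}\mathcal L_j(F),$$

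with $\mathcal L_j$ homogeneous of degree $2j$.

Suppose that two equations of state agree below weight $j$. Interpolate linearly between them, and use (2.7) with $f=F+O(\lambda)$. The two Lagrangians then agree below order $\lambda^{j-1}$, and

$$\mathcal L_j-\mathcal L_j'=\frac{1}{j-1}\,(E_j-E_j')\big(I(t(F))\big). \tag{2.12}$$

We call the theory *analytic* if, at fixed $\lambda\ne0$, its Lagrangian on weak fields in a cone around $F_*$ is the restriction of a function analytic at $F=0$.

## 3 Closed form models: irrelevant deformations and analyticity

Theorem 1 below shows that a theory is analytic exactly when all $E_j$ are polynomials. We first apply this test to solvable flows.

### 3.1 Born–Infeld theory

In $D=4$, the operator $\frac18(X-\frac12Y)=\frac18I_2-\frac12\theta^2$ gives

$$E=\lambda^{-1}\Big(\sqrt{1+\lambda^2I_2/4}-1\Big).$$

The flow is analytic for every $n$. For $n=1$ it produces [6]

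$$\mathcal L_{BI}=\lambda^{-1}\Big(1-\sqrt{(1+2\lambda U)(1-2\lambda V)}\Big).$$

**Domain of convergence.** Entire solutions of the eikonal equation (1.1) are linear [18]. The method of characteristics also gives a sharp quantitative statement.

**Proposition.** Let $\mathcal L=V-U+a(U+V)^2+\dots$, with real $a\neq0$, solve (1.1) and be holomorphic for $|U|,|V|<\rho$. Then $\rho\le1/(4|a|)$. Equality is attained only by $\mathcal L_{BI}$ with $\lambda=2a$.

*Proof.* By (1.1), $w=\mathcal L_V^{-2}$ is holomorphic on the bidisc and satisfies $w_U=ww_V$. Put $g(\tau)=w(0,\tau)=1-4a\tau+\dots$.

The line $V=\tau-g(\tau)U$ meets the bidisc in a convex set, and $w=g(\tau)$ on that set. Differentiating in $\tau$ gives $(1-g'U)\,w_V=g'$. Hence, for small $\tau$, the point

$$U_\tau=1/g',\qquad V_\tau=\tau-g/g'$$

is not in the bidisc. Since $(U_0,V_0)=(-1,1)/4a$, the bound follows.

Suppose that equality holds and $U_\tau$ is not constant. We have $dV_\tau=-g\,dU_\tau$ and $g(0)=1$. So for some $c\ne0$ and $l\ge1$,

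$$U_\tau-U_0=c\tau^l+\dots,\qquad V_\tau-V_0=-c\tau^l+\dots.$$

Choose a small complex $\tau$ with $ac\tau^l>0$. Then $(U_\tau,V_\tau)$ lies inside the bidisc, a contradiction.

Thus $g=1-4a\tau$. This fixes $\mathcal L(0,V)$, and hence $\mathcal L$, to be Born–Infeld, which does attain the bound. ∎

### 3.2 Integer powers without analyticity

Consider

$$\mathcal O=I_2+\theta^2\,\frac{I_4}{I_2^2}. \tag{3.1}$$

This operator contains only integer powers of $X$, $Y$ and $I_4$, and it is even in $\hat T$ and in $\theta$ separately. Its equation of state is

$$E=\frac{2\lambda I_2}{1+\sqrt{1-4\lambda^2I_4/I_2}}=\lambda I_2+\lambda^3I_4+2\lambda^5\,\frac{I_4^2}{I_2}+\dots.$$

For one vector field, $I_4=I_2^2/4$ and the theory is analytic. For every other $(D,n)$, the invariants $I_2$ and $I_4$ are independent, and analyticity fails at order $F^{12}$.

### 3.3 Half-integer powers with analyticity

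Let $n\ge3$ or $D\ge8$, so that $I_3$ is a basic invariant. The operator

$$\mathcal O=I_2+\theta^3\,\frac{I_3}{I_2^2} \tag{3.2}$$

contains $Y^{3/2}$. It gives $E=\lambda I_2u$ with $u=1+\lambda^3I_3u^3$. All $E_j$ are polynomials, so the theory is analytic, although $E$ is not even in $\hat T$.

An irrational operator can also give an analytic theory. On $I_2>0$,

$$\mathcal O=\tfrac12\Big(I_2+\sqrt{I_2^2+4\theta I_3}\Big)\quad\Longrightarrow\quad E=\lambda I_2+\lambda^2I_3. \tag{3.3}$$

## 4 General models: irrelevant deformations and Weyl groups

### 4.1 The analyticity criterion

**Theorem 1.** For any $D=4k$, any $n\ge1$ and any equation of state, the following are equivalent.

1. The theory is analytic.
2. Every $\mathcal L_j$ is a polynomial in $F$.
3. Every $E_j$ is a polynomial in the basic invariants.

In particular, an admissible operator generates an analytic theory if and only if $\partial_\theta^m(\mathcal O^{m+1})|_{\theta=0}$ is a polynomial in the basic invariants for all $m\ge0$.

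*Proof.* (1)⇒(2). Compare powers of $s$ in $\mathcal L(sF)$.

(2)⇒(3). Assume that $E_2,\dots,E_{j-1}$ are polynomials, and let $\mathcal L'$ be the theory defined by these terms alone. Its matrix $h$ is polynomial in $f$. Inverting $F=e^h\cdot f$ in powers of $\lambda$ therefore involves only polynomials, so $\mathcal L'_j$ is a polynomial.

By (2.12), $E_j(I(t(F)))$ is a polynomial in $F$. Lemma 1(b) makes it a polynomial in $I(t(F))$. Since $F_*$ is generic, $E_j$ equals that polynomial on a neighborhood of $I_*$.

(3)⇒(1). Cauchy's estimate in $\lambda$ gives $|E_j|\le C\varepsilon^{-j}$ on a complex polydisc $\Delta$ centered at $I_*$. Choose $K\geq1$ so that the $K$-fold dilate of $\Delta$ about $I_*$ contains the unit polydisc about $0$.

Bernstein's inequality states that a polynomial of degree at most $j$, bounded by $M$ on a disc, is bounded by $K^jM$ on its $K$-fold dilate. Apply it to $E_j$ on each complex line through $I_*$. This gives $|E_j|\le C(K/\varepsilon)^j$ on the unit polydisc. By homogeneity,

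$$|E_j|\le C\,(K\delta/\varepsilon)^j\qquad\text{when all } |I_l|\le\delta^{\,l}.$$

So for every $\lambda$, both $E$ and $\mathcal S$ are holomorphic near $I=0$. Then $h=O(f^2)$ is analytic at $f=0$, the map $f\mapsto F$ has an analytic inverse there, and (2.6) is analytic at $F=0$. ∎

The flow is algebraic in $F$, and (2.6) is $O(n)$ invariant. The criterion therefore applies unchanged to a Yang–Mills seed in $D=4$, with $n$ the dimension of the compact gauge group. The same is true of Theorems 2 and 3.

### 4.2 The Weyl group and φ-parity

Let $W(\Phi)$ be analytic near the origin of $\mathfrak a$, with $W(0)=0$, $dW(0)=0$ and nondegenerate Hessian. Define

$$\mathcal S(x)=\operatorname*{ext}_{\Phi\in\mathfrak a}\Big[\operatorname{tr}(\Phi x)-\lambda^{-1}W(\Phi)\Big]. \tag{4.1}$$

Choose $F_*$ so that the spectrum of $t(F_*)$ is not fixed by any nontrivial element of $\mathcal W$. An ordering of the spectrum then makes $x\in\mathfrak a$ an analytic function of $I$ near $I_*$. Complex values may be allowed, since the proof of Theorem 1 does not use reality.

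In the eigenframe of $t$ we have $h=\Phi$, and (2.6) reads

$$\mathcal L=\mathcal L_0(e^{-\Phi}\cdot F)-\lambda^{-1}W(\Phi).$$

This is the extension of (1.2) to all $(D,n)$.

**Theorem 2.** The theory with potential $W$ is analytic if and only if $W$ is invariant under $\mathcal W$.

*Proof.* The Legendre transform (4.1) has the form (2.11), with each $E_j$ a homogeneous polynomial in $x$. Such a polynomial agrees on an open set with a polynomial in $I(x)$ exactly when it is $\mathcal W$-invariant. By Theorem 1, analyticity is therefore equivalent to invariance of $\mathcal S$. The group $\mathcal W$ preserves $\operatorname{tr}(\Phi x)$, so $\mathcal S$ is invariant if and only if $W$ is. ∎

This is the pattern of Chevalley's restriction theorem [20]. For one vector field, $\mathcal W$ is φ-parity. For two, the parity $\Phi\to-\Phi$ is necessary but not sufficient. In all other cases it is neither: the potential $\operatorname{tr}\Phi^2+\operatorname{tr}\Phi^3$ gives an analytic theory, while an even potential that is not permutation symmetric does not.

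### 4.3 The powers allowed in the operator

Expand an admissible operator as $\mathcal O=\sum_{m\ge0}O_m(I)\,\theta^m$. If $O_0\equiv0$, then $E=0$ and the flow is trivial, so assume $O_0\not\equiv0$. Define $P_m=I_2^{m-1}O_m$, which has weight $m$.

**Theorem 3.**

(a) If the theory is analytic, then $O_0=cI_2$ with $c\neq0$, and $I_2^{2m-1}O_m$ is a polynomial for every $m\ge1$.

(b) If every $P_m$ is a polynomial, the theory is analytic.

(c) The converse of (b) holds if $\mathcal O$ is rational in $(I,\theta)$, or if it depends only on $I_2$ and $\theta$.

*Proof.* (a) The only polynomials of weight two are multiples of $I_2$, so $O_0=E_2=cI_2$. Eliminating $\lambda=\theta/\mathcal O$ from (2.10) gives

$$\mathcal O=\sum_{j\ge2}(\theta/\mathcal O)^{j-2}E_j. \tag{4.2}$$

With $\mathcal O=I_2u$ and $\theta=I_2^2y$, this becomes

$$u=c+\sum_{j\ge3}(y/u)^{j-2}I_2^{\,j-3}E_j.$$

Iteration yields a series $u=\sum u_my^m$ with polynomial coefficients, and $O_m=I_2^{1-2m}u_m$.

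(b) Put $z=E/I_2$. The equation $E=\lambda\mathcal O$ becomes

$$z=\lambda\,\Pi(z),\qquad \Pi(z)=\sum_mP_mz^m.$$

If the $P_m$ are polynomials, iteration shows that the $E_j$ are polynomials.

(c) Let the theory be analytic. It suffices to prove that $I_2$ divides every $E_j$. Indeed, $z=c\lambda+\dots$ then has polynomial coefficients. So do its inverse series $\lambda(z)$ and $\Pi=z/\lambda(z)$.

If $\mathcal O$ depends only on $I_2$ and $\theta$, then $E_j\propto|I_2|^{j/2}$. Being a polynomial, $E_j$ is divisible by $I_2$.

If $\mathcal O=N/Q$ is rational, choose the polynomials $N,Q$ not both divisible by $I_2$. Set $I_2=0$ in the identity $E\,Q(I,E)=\lambda N(I,E)$, and denote the result by bars:

$$\bar E\,\bar Q(\bar E)=\lambda\,\bar N(\bar E). \tag{4.3}$$

Suppose that $\bar E\ne0$. Since $\bar E_2=0$, its order in $\lambda$ is some $q\ge2$. A nonzero polynomial evaluated on $\bar E$ is a nonzero series whose order is a multiple of $q$.

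At least one of $\bar N,\bar Q$ is nonzero, so both sides of (4.3) are nonzero. The left side has order $0$ modulo $q$ and the right side has order $1$ modulo $q$. This is impossible, so $\bar E=0$. ∎

Consider a monomial $\theta^mI_2^a\prod_{j\ge3}I_j^{b_j}$ of weight two. The condition $a\ge1-m$ is equivalent to $\sum jb_j\le m$, so (b) and (c) give the rule (1.4). The operator (3.2) obeys this rule and (3.1) violates it.

The operator (3.3) has $O_m\propto I_3^m/I_2^{2m-1}$. Hence the exponent in (a) is optimal, and (c) cannot be extended to all operators.

**Two-invariant flows.** For the operators (1.3) with $C_0\neq0$, we have $P_m\propto I_2^{m/2}$. The theory is therefore analytic exactly when $\mathcal O$ is even in $\theta$, that is, when all odd $C_m$ vanish. This recovers the result of [8,9] and extends it to every $(D,n)$.

### 4.4 All analytic self-dual theories in four dimensions

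Ivanov and Zupnik [13] parametrize $U(n)$ self-dual theories by invariant interactions of auxiliary bispinors. For $n=1$, families of self-dual theories were shown in [7] to be stress-tensor flows. The next theorem gives a parametrization by the stress tensor for all $n$, with convergence at $F=0$.

**Theorem 4.** Let $D=4$, and set $\lambda=1$ in (2.11). Formula (2.6) defines a bijection between:

- real convergent power series $E(I)$ without constant term;
- germs of analytic, Lorentz-invariant, $U(n)$ self-dual Lagrangians $\mathcal L=\mathcal L_0+O(F^3)$.

If the quartic term of $\mathcal L$ is nonzero, the family $\lambda^{-1}\mathcal L(\sqrt\lambda F)$ is generated by a unique admissible operator near each generic point. Any family of such Lagrangians that is analytic in a parameter $\gamma$ obeys $\partial_\gamma\mathcal L=\partial_\gamma\mathcal S$, where the right side is a convergent power series in the traces of $\hat T$.

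*Proof.* Lemma 2 and Theorem 1 show that the map is well defined, and (2.12) shows that it is injective.

For surjectivity, take $\mathcal L$ as in the statement. Let $\mathcal L'$ come from a polynomial $E'$, starting with $E'=0$. Let $Z$ be the lowest homogeneous term of $\mathcal L-\mathcal L'$, and define $\Gamma^i$ by $dZ(\delta F)\,\mathrm{vol}=\sum_i\Gamma^i\wedge\delta F^i$. Subtracting the equations (2.3) for the two theories gives, at lowest order,

$$\Gamma^i\wedge{*F^j}+\Gamma^j\wedge{*F^i}=0,\qquad \Gamma^i\wedge F^j-\Gamma^j\wedge F^i=0.$$

These equations say that $Z$ is invariant under the linear $U(n)$. By Lemma 1(c), $Z$ is a polynomial in $I(t(F))$ of some weight $j\geq2$. By (2.12), adding $(j-1)Z$ to $E'$ removes this term. Induction produces polynomials $E_j$ that reproduce $\mathcal L$ to all orders. In particular, $\mathcal L$ is even in $F$.

It remains to prove convergence. The function $\lambda^{-1}\mathcal L(\sqrt\lambda F)$ is analytic near $\lambda=0$, $F=F_*$. Its stress tensor satisfies

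$$\theta=\sum_j\lambda^{j-1}E_j(I(\hat T))$$

as a formal series in $\lambda$. At $\lambda=0$ the map $F\mapsto I(\hat T)$ is a submersion at $F_*$, so it has an analytic right inverse $F(I,\lambda)$. Substituting this inverse shows that $\sum\lambda^{j-1}E_j(I)$ is the Taylor series of an analytic function near $(I_*,0)$. The estimate in Theorem 1 then gives convergence near $I=0$.

For an analytic family these estimates are locally uniform in complex $\gamma$. So $\mathcal S$ is analytic in $\gamma$, and (2.7) gives the $\gamma$-flow.

Finally, if $E_2\ne0$, the relation $\theta=E(I,\lambda)$ can be inverted for $\lambda$ near $(I_*,0)$. Then $\mathcal O=\theta/\lambda$ is the unique admissible generator. ∎

If $E_2=0$ and $E\ne0$, there is no admissible generator, but the $\lambda$-dependent flow $\partial_\lambda\mathcal L=\sum\lambda^{j-2}E_j$ still holds.

**A $\gamma$-dependent example.** Reference [8] ends by asking which flows govern its analytic family with

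$$\ell(\tau)=\mathcal L(0,\tau)=\tau+a\tau^2+2a^2\tau^3+b\tau^4+\dots,$$

where $a=\lambda m_1f_1(\gamma)$ and $b=\lambda^3m_3f_3(\gamma)$. At $U=0$, (2.6) gives $R=\tau\dot\ell=\tau\,e^{d\mathcal S/dR}$. Matching powers of $\tau$ yields

$$\mathcal S=aR^2+\big(b-\tfrac{16}{3}a^3\big)R^4+O(\lambda^5),\qquad R^2=\tfrac14I_2.$$

The two flow operators are $\partial_\lambda\mathcal S$ and $\partial_\gamma\mathcal S$.

**Higher dimensions.** Completeness fails for $n=1$ in every $D=4k\ge8$. This was anticipated in [15]; see [17] for the quartic couplings in $D=8$ and [16] for the chiral analogue in ten dimensions.

The model $1-\sqrt{1-2S-P^2}$, with $S=\mathcal L_0$ and $P=-\frac12\langle F,*F\rangle$, is analytic and self-dual in these dimensions [3,15]. Its quartic term is $\frac12(S^2+P^2)$. By Theorem 1, an admissible flow would require this to be a multiple of $I_2(t(F))$. The Appendix exhibits a complex field with $t=0$ and $S^2+P^2\neq0$, which excludes that polynomial identity.

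## 5 Conclusion and outlook

We have classified the admissible irrelevant flows that produce analytic theories from any number of free gauge fields in $4k$ dimensions. Analyticity is equivalent to polynomiality of the coefficients (2.10), and it is expressed on the auxiliary potential by a Weyl group. φ-parity and the integer-power rule are the rank-one case. For rational operators in higher rank, the exact condition is (1.4). In four dimensions the resulting equations of state exhaust the analytic $U(n)$ self-dual deformations of Maxwell theory.

These results are classical and concern weak fields. We have not determined which of the theories with $n>1$ remain causal at strong fields. Dimensions $D=4k+2$ also require a separate analysis, because there the stress tensor no longer pairs opposite chiralities and the argument of the Appendix does not apply.

## Appendix: Invariants of the free stress tensor

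We prove Lemma 1. Complexify the fields and choose a Euclidean orthonormal frame $e^\mu$. Normalize the Hodge star so that $*^2=1$ on $2k$-forms, with eigenspaces $\Lambda_\pm$.

A symmetric traceless $h$ is self-adjoint on forms and preserves the wedge pairing $\langle\alpha,*\beta\rangle$. It therefore anticommutes with $*$, and (2.1) gives

$$\operatorname{tr}\big(h\,t(F)\big)=2\sum_i\langle F^i_-,\,h\cdot F^i_+\rangle. \tag{A.1}$$

In (b) and (c), it is enough to show that the given polynomial $Z(F)$ is a polynomial $Q$ in the entries of $t(F)$. To see this, note that $Z$ is annihilated by the Lorentz generators. In (b) this holds on an open set, and hence everywhere. So $Q$ can be replaced by its average over $SO(D)$. An invariant polynomial of a symmetric matrix is a polynomial in its traces, and (a) reduces these to the basic invariants.

### Four dimensions

Here $\Lambda_\pm\cong\mathbb C^3$, and symmetric traceless tensors form the representation $\Lambda_+\otimes\Lambda_-$. By (A.1), $t$ is identified, up to a constant, with the $3\times3$ matrix

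$$M=\sum_iF^i_+\otimes F^i_-.$$

This matrix ranges over all matrices of rank at most $\min(n,3)$.

A diagonal $M$ corresponds to the matrix $x$ of Section 2.1, with $M\propto\operatorname{diag}(x_1,x_2,x_3)$. A generic $3\times3$ matrix can be diagonalized by $SO(3,\mathbb C)\times SO(3,\mathbb C)$. Hence (2.4) shows, for all $M$, that $I_3\propto\det M$ and that $4I_4-I_2^2$ is proportional to the sum of the squared $2\times2$ minors.

Thus $I_3=0$ for $n\le2$, and also $4I_4=I_2^2$ for $n=1$. These relations place the spectrum in $\mathfrak a$. Every point of $\mathfrak a$ is attained by a diagonal $M$, which proves (a).

The linear $U(n)$ complexifies to $GL(n,\mathbb C)$, acting on the index $i$ of $F_+$ and $F_-$ in dual representations. The first fundamental theorem for $GL(n)$ [19] states that the invariant polynomials of vectors and covectors are generated by their contractions. Here the contractions are the entries of $M$. This proves (c).

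A polynomial as in (b) is annihilated by the $U(n)$ generators on an open set, and hence everywhere. So (b) follows from (c).

### Dimensions $D=4k\ge8$

Identify $\mathbb R^{4k}$ with $\mathbb C^{2k}$. Let $J$ be the complex structure, $\kappa$ the Kähler form, and $\Upsilon=dz^1\wedge\dots\wedge dz^{2k}$. In analogy with the Cayley form in eight dimensions, put

$$\omega=\kappa^k+\Upsilon+\bar\Upsilon.$$

The form $\kappa^k$ is self-dual. So is $\Upsilon$, being a product of self-dual two-forms on $k$ copies of $\mathbb R^4$. Hence $\omega\in\Lambda_+$.

*Claim.* If $h$ is symmetric and $h\cdot\omega=0$, then $h=0$.

Since $\omega$ is real, we may take $h$ real. Write $h=h'+h''$, where $h'$ commutes and $h''$ anticommutes with $J$. Then $h\cdot\kappa=h'\cdot\kappa$, and this $(1,1)$-form determines $h'$. The pieces of $h\cdot\omega$ are:

- $k\,\kappa^{k-1}\wedge(h'\cdot\kappa)$, of type $(k,k)$;
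- $h'\cdot\Upsilon$, of type $(2k,0)$, and its conjugate;
- $h''\cdot\Upsilon$, of type $(2k-1,1)$, and its conjugate.

For $k\ge2$ these five types are distinct, so each piece vanishes. The equation $h''\cdot\Upsilon=0$ forces $h''dz^a=0$ for all $a$, so $h''=0$.

By the Lefschetz lemma, wedging with $\kappa^{2k-2}$ is injective on two-forms. The same is then true of $\kappa^{k-1}$, so $h'=0$. This proves the claim.

Now take $F^1=\omega+\beta$ with $\beta\in\Lambda_-$, and set the other fields to zero. By (A.1), the map $\beta\mapsto t$ is linear and is the transpose of the injective map $h\mapsto2h\cdot\omega$. It is therefore onto the space of symmetric traceless matrices, whose dimension we call $N$. This proves (a). It also provides an affine map $\sigma$ with

$$t(\sigma(\tau))=\tau,\qquad \sigma(0)=\omega.$$

Let $Z$ be as in (b). The $(N+1)\times(N+1)$ minors of the Jacobian of $(t,Z)$ vanish on a real open set, and hence identically. The map $t$ is a submersion at $\omega$, so near $\omega$ the polynomial $Z$ is constant on the fibers of $t$. Thus

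$$Z=(Z\circ\sigma)\circ t$$

near $\omega$. Both sides are polynomials, so the identity holds everywhere. This proves (b). ∎

Finally, choose $2k$-element index sets $A$ and $B$ with $|A\cap B|=k$, and take $F_+=e^A+*e^A$ and $F_-=e^B-*e^B$. The action of $h$ changes at most one index, so (A.1) gives $t=0$ for $k\ge2$. However, $S^2+P^2\propto\langle F_+,F_+\rangle\langle F_-,F_-\rangle\neq0$. This is the field used in Section 4.4.
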